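\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ii}{{\rm i}}
\newcommand{\jk}{\langle k\rangle}

\begin{document}

\title{\large\bf Mass Flux, Well-Posedness and Scattering \\
for the Derivative Nonlinear Schr\"odinger Equation \\
in Modulation Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang, Han and Huang that the
elliptic and non-elliptic derivative nonlinear Schr\"odinger equations
are globally well posed and scatter for small data in
$M^{3/2}_{2,1}(\R^n)$. The whole linear theory is derived from the local
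conservation of mass and one kernel bound. Time is treated as one more
coordinate direction, and the nonlinear estimate then becomes a single
application of H\"older's inequality. No Christ--Kiselev lemma,
space-time Fourier transform or Strichartz estimate is used. The same
argument reaches the sharp regularity $1+1/m$, which is due to Wang.

\medskip
\noindent{\it MSC:} 35Q55, 42B35, 42B37.
\end{abstract}

\section{Introduction}

We consider the initial value problem
\begin{align}
\ii u_t+\Delta_\pm u=F(u,\bar u,\nabla u,\nabla\bar u),\qquad
u(0,x)=u_0(x), \label{DNLS}
\end{align}
for $u:\R\times\R^n\to\mathbb{C}$. Here
$\Delta_\pm=\sum_{j=1}^n\varepsilon_j\partial_{x_j}^2$ with arbitrary
signs $\varepsilon_j=\pm1$, and
\begin{align}
F(z)=\sum_{|\beta|\ge m+1}c_\beta z^\beta,\qquad
z\in\mathbb{C}^{2n+2},\quad |c_\beta|\le C^{|\beta|}, \label{F}
\end{align}
with an integer $m\ge2$. No structure is imposed on $F$, so a full
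derivative has to be recovered from the linear flow.

Kenig, Ponce and Vega \cite{KPV} recovered this derivative by means of
smoothing estimates, and Linares and Ponce \cite{LP} used the directional
form of these estimates in higher dimensions. Wang, Han and Huang
\cite{WHH} combined them with the frequency-uniform decomposition and with
maximal function estimates in the manner of Ionescu and Kenig \cite{IK}.
Their main theorem gives global solutions and scattering for small data
in $M^{3/2}_{2,1}$ when $n\ge2$ and $m\ge3$. Wang \cite{W} lowered the
regularity to $M^{1+1/m}_{2,1}$ and showed that this index is sharp for
the smoothness of the solution map. For data in Besov and Sobolev spaces,
see Wang and Wang \cite{WW} and Ifrim, Pineau and Tataru \cite{IPT}.

The proof in \cite{WHH} works with smoothing, maximal and Strichartz
norms, and needs Duhamel estimates between these families and between
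different directions. Most of them come from an anisotropic extension of
the Christ--Kiselev lemma \cite{CK}. That lemma does not connect two
smoothing norms, which leads to a further decomposition into cones and to
many cases in the nonlinear estimates. The proof in \cite{W} takes over
linear estimates from \cite{WHH}. For dyadic frequency blocks, Duhamel
estimates of this kind are obtained in \cite{BIKT,WW} from the space-time
Fourier representation of the solution, and Bejenaru \cite{B} has recently
built a resolution space by augmenting $V^2$. The aim of this paper is to
show that on unit frequency cubes none of this machinery is needed.

\subsection{The space $M^s_{2,1}$}

Let $\jk=1+|k|$ and $R_k=k+[-1,1]^n$ for $k\in\Z^n$. Up to equivalence,
the norm of Feichtinger's modulation space $M^s_{2,1}$ is
\begin{align*}
\|\phi\|_{M^s_{2,1}}=\sum_{k\in\Z^n}\jk^s\|\hat\phi\|_{L^2(R_k)} .
\end{align*}
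For $s\ge0$ this space embeds in $L^2\cap L^\infty$. The operators
$S(t)=e^{\ii t\Delta_\pm}$ form a strongly continuous group of isometries
on it.

\subsection{Main results}

The operators $\Box_k$ and the mixed norms $L^{p,q}_j$ are defined in
Section \ref{notation}. Put
\begin{align}
\|u\|_{X^s}=\sum_{|\alpha|\le1}\sum_{k\in\Z^n}\Big(
&\sum_{1\le j\le n,\ |k_j|>4}\langle k_j\rangle^{s-1/2}
\|\partial_x^\alpha\Box_ku\|_{L^{\infty,2}_j}\nonumber\\
&+\jk^{s-1-1/m}\sum_{j=1}^n\|\partial_x^\alpha\Box_ku\|_{L^{m,\infty}_j}
\nonumber\\
&+\jk^{s-1}\|\partial_x^\alpha\Box_ku\|_{L^\infty_tL^2_x\,\cap\,
L^{m+2}_{t,x}}\Big), \label{X}
\end{align}
where all norms are taken over $\R^{1+n}$.

\begin{thm}\label{main}
Let $n\ge2$, $m\ge2$, $mn>4$ and $s\ge1+1/m$. There is $\delta>0$ such
that the following statements hold.
\begin{itemize}
\item[\rm(1)] If $\|u_0\|_{M^s_{2,1}}\le\delta$, then \eqref{DNLS} has
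exactly one solution $u\in C(\R,M^s_{2,1})\cap X^s$. It satisfies
$\|u\|_{X^s}\lesssim\|u_0\|_{M^s_{2,1}}$ and is a Lipschitz function of
$u_0$.
\item[\rm(2)] The limits $u_\pm=\lim_{t\to\pm\infty}S(-t)u(t)$ exist in
$M^s_{2,1}$. Every $u_-$ with $\|u_-\|_{M^s_{2,1}}\le\delta/2$ arises from
exactly one such $u_0$, and the scattering operator $u_-\mapsto u_+$ is a
Lipschitz map from this ball into $M^s_{2,1}$.
\end{itemize}
\end{thm}

For $m\ge3$ and $s=3/2$ this is Theorem 1.1 of \cite{WHH}, and $X^{3/2}$
is the space $X$ used there. (The scattering operator is viewed in
\cite{WHH} as the map $S(t)u_-\mapsto S(t)u_+$ between free waves in
$C(\R,M^{3/2}_{2,1})$.) The wider range of $m$ and $s$ is that of
\cite{W}, and it costs no extra work. The case $n=m=2$ is not covered.

The proof rests on three observations.
\begin{itemize}
\item[(a)] If a wave has its frequencies in $R_k$, its mass flux through a
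hyperplane $x_j=y$ is essentially $k_j$ times its mass density. Hence all
the smoothing norms, in all directions at once, are controlled by the
integral of $|\text{solution}|\cdot|\text{force}|$.
\item[(b)] Young's inequality bounds the Duhamel operator from the dual of
a maximal norm to that norm, and it ignores time cutoffs. Inserting this
bound in (a) and dualizing gives the mixed estimates that are needed.
\item[(c)] Time is a direction in which every wave travels with speed one,
and the smoothing norm in this direction is $L^\infty_tL^2_x$. So low
frequencies need no argument of their own.
\end{itemize}

Several ingredients are borrowed. Deriving smoothing from a local
conservation law goes back to Kato \cite{Ka}; for the Schr\"odinger
equation see Planchon and Vega \cite[Section 4.2]{PV} and Tao \cite{T}.
Ifrim and Tataru \cite{IT} use density-flux identities on unit frequency
intervals. The kernel bound in Lemma \ref{kernel} is essentially that of
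\cite[Proposition 3.5]{WHH}, which follows \cite{IK}. Step (b) imitates
the classical passage from diagonal Strichartz estimates to
$L^\infty_tL^2_x$ bounds and their duals; see \cite{C}. The pairing of one
smoothing norm with $m$ maximal norms is as in \cite{KPV,WHH}. What is new
here is the way these ingredients are combined, and each of them is proved
below in the form in which it is used.

\subsection{Notations}\label{notation}

We write $x_0=t$. Let $I$ be a closed time interval. For $0\le j\le n$ and
a function $f$ on $I\times\R^n$, put
\begin{align*}
\|f\|_{L^{p,q}_j}=\Big\|\,\|f\|_{L^q_{(x_l)_{0\le l\le n,\ l\ne j}}}
\Big\|_{L^p_{x_j}} .
\end{align*}
Thus $L^{p,q}_0=L^p_tL^q_x$. Given a base point $t_0\in I$, we write
\begin{align*}
\A f(t)=\int_{t_0}^tS(t-\tau)f(\tau)\,d\tau .
\end{align*}
The inner product of $L^2(\R^n)$ is $(\cdot,\cdot)$, and $1/m+1/m'=1$.
Constants denoted by $C$ or hidden in $\lesssim$ and $\sim$ may depend on
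$n,m,s,F$ and the cutoff $\eta$ below. They do not depend on $k$, $I$,
$t_0$ or the degree of a monomial.

Fix an even, nonnegative $\eta\in C^\infty(\R)$ supported in $[-1,1]$ with
$\sum_{l\in\Z}\eta(\cdot-l)=1$. Let $\Box_k$ be the Fourier multiplier
with symbol $\prod_{j=1}^n\eta(\xi_j-k_j)$. It is a convolution in $x$
with a kernel whose $L^1$ norm does not depend on $k$, so it is uniformly
bounded on every $L^{p,q}_j$. In the same way, if $\hat w(t,\cdot)$ is
supported in $R_k$, then
\begin{align}
\|\nabla w\|_{L^{p,q}_j}\lesssim\jk\|w\|_{L^{p,q}_j}. \label{der}
\end{align}
For such $w$, the Cauchy--Schwarz inequality and Plancherel's identity
also give
\begin{align}
\|w\|_{L^\infty_{t,x}}\lesssim\|w\|_{L^\infty_tL^2_x},\qquad
\|w\|_{L^{\infty,2}_j}\lesssim|I|^{1/2}\|w\|_{L^\infty_tL^2_x}
\quad(1\le j\le n). \label{sob}
\end{align}

The following numbers are lower bounds for the speed of such a wave in the
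$n+1$ directions:
\begin{align*}
a_0(k)=1,\qquad a_j(k)=\max(|k_j|-1,0)\quad(1\le j\le n).
\end{align*}
Notice that $\max_ja_j(k)\sim\jk$.

Besides the inequalities of H\"older and Young, we use two classical
facts. The first is Bernstein's inequality \cite[Chapter 11]{Bo}: if $h$
is bounded on $\R$ and $\hat h$ is supported in $[-1,1]$, then
$\|h'\|_\infty\le\|h\|_\infty$. The second is the converse of H\"older's
inequality for mixed norms \cite{BP}: $\|w\|_{L^{m,\infty}_j}$ is the
supremum of $|\int w\bar g|$ over bounded, compactly supported $g$ with
$\|g\|_{L^{m',1}_j}\le1$.

Section \ref{smooth} contains the flux estimate, and Section \ref{linear}
derives the linear theory from it. The nonlinearity is estimated in
Section \ref{nonlinear}, and Theorem \ref{main} is proved in Section
\ref{proof}.

\section{Smooth effects from the mass flux}\label{smooth}

\begin{lem}\label{flux}
Let $I$ be compact, $\phi\in L^2$, $f\in L^1(I,L^2)$ and
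$w=\Box_k(S(t-t_0)\phi+\A f)$. Then for $0\le j\le n$,
\begin{align}
a_j(k)\|w\|^2_{L^{\infty,2}_j}\le M:=\|\Box_k\phi\|_2^2
+2\int_{I\times\R^n}|w|\,|\Box_kf|\,dx\,dt. \label{fluxest}
\end{align}
\end{lem}
{\bf Proof.} Since $w$ is localized in frequency, it is absolutely
continuous in $t$ with values in every $H^N$, which justifies the
computations below. From $w_t=\ii\Delta_\pm w+\Box_kf$ we get
\begin{align}
\partial_t|w|^2+2\sum_{l=1}^n\varepsilon_l\,\partial_{x_l}
{\rm Im}(\bar w\,\partial_{x_l}w)=2\,{\rm Re}(\bar w\,\Box_kf).
\label{mass}
\end{align}
Integration over $\R^n$ and between the times $t_0$ and $t$ yields
$\|w(t)\|_2^2\le M$. This is the case $j=0$.

Let $j\ge1$, and integrate \eqref{mass} over $I\times\{x_j<y\}$. The first
term gives a difference of two numbers in $[0,M]$, and the right-hand side
gives at most $M$ in absolute value. Hence
\begin{align}
\Big|\int_{I\times\{x_j=y\}}{\rm Im}(\bar w\,\partial_{x_j}w)\Big|\le M,
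\qquad y\in\R. \label{plane}
\end{align}
Regard $W(y)=e^{-\ii k_jy}w|_{x_j=y}$ as an element of
$H=L^2(I\times\R^{n-1})$. By \eqref{sob},
$B:=\sup_y\|W(y)\|_H=\|w\|_{L^{\infty,2}_j}$ is finite. For each $h\in H$,
the function $y\mapsto(W(y),h)_H$ has its Fourier transform supported in
$[-1,1]$. So Bernstein's inequality gives $\|W'(y)\|_H\le B$. The integral
in \eqref{plane} equals $k_j\|W(y)\|_H^2+{\rm Im}(W'(y),W(y))_H$, and
therefore
\begin{align*}
|k_j|\,\|W(y)\|_H^2\le M+B^2 .
\end{align*}
Taking the supremum over $y$, we obtain $(|k_j|-1)B^2\le M$.
$\hfill\Box$

\section{Linear estimates with $\Box_k$-decomposition}\label{linear}

\begin{lem}\label{kernel}
For $0\le j\le n$ and $g\in L^1(I,L^2)$, we have
\begin{align*}
\|\Box_k\A g\|_{L^{m,\infty}_j}\lesssim\jk^{2/m}\|g\|_{L^{m',1}_j}.
\end{align*}
\end{lem}
{\bf Proof.} Let $K_k(t,\cdot)$ be the convolution kernel of $\Box_kS(t)$.
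Then
\begin{align*}
|K_0(t,x)|\lesssim(1+|t|+|x|)^{-n/2}.
\end{align*}
Indeed, for $|x|\le C(1+|t|)$ this follows from the boundedness of $K_0$
and the bound $|t|^{-n/2}$ for the kernel of $S(t)$. For $|x|>C(1+|t|)$,
the phase $x\cdot\xi-t\sum_l\varepsilon_l\xi_l^2$ has gradient of size
$|x|$ on $R_0$, and we integrate by parts $n$ times.

Translating $\xi$ by $k$ shows that $|K_k(t,x)|=|K_0(t,x-2t\tilde k)|$,
where $\tilde k=(\varepsilon_1k_1,\dots,\varepsilon_nk_n)$. Since
$|x_j|\le2\jk(|t|+|x-2t\tilde k|)$ for $0\le j\le n$, we get
\begin{align*}
|K_k(t,x)|\lesssim\kappa(x_j):=(1+|x_j|/\jk)^{-n/2}.
\end{align*}
Extend $g$ by zero outside $I$, and let $G(y)$ be its $L^1$ norm on the
hyperplane $x_j=y$. Then $|\Box_k\A g(t,x)|\lesssim(\kappa*G)(x_j)$.
Because $mn>4$, we have $\|\kappa\|_{L^{m/2}(\R)}\lesssim\jk^{2/m}$.
Young's inequality $L^{m/2}*L^{m'}\subset L^m$ completes the proof.
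$\hfill\Box$

\medskip

We collect the smoothing and maximal norms in one quantity,
\begin{align*}
[w]_k=\max_{0\le i\le n}a_i(k)^{1/2}\|w\|_{L^{\infty,2}_i}
+\jk^{-1/m}\max_{0\le i\le n}\|w\|_{L^{m,\infty}_i}.
\end{align*}
The next proposition is the only linear estimate that we need.

\begin{prop}\label{lin}
Let $\phi\in L^2$ and $f\in L^1_{\rm loc}(I,L^2)$. For every
$j\in\{0,\dots,n\}$ with $a_j(k)>0$, we have
\begin{align}
[\Box_k(S(t-t_0)\phi+\A f)]_k\lesssim\|\hat\phi\|_{L^2(R_k)}
+a_j(k)^{-1/2}\|f\|_{L^{1,2}_j}. \label{linest}
\end{align}
If $I=\R$ and the right-hand side is finite, then $S(-t)\Box_k\A f(t)$
converges in $L^2$ as $t\to\pm\infty$.
\end{prop}
{\bf Proof.} We may assume that $\hat\phi$ is supported in $R_k$. By
monotone convergence we may assume that $I$ is compact. After cutting $I$
at $t_0$, we may also assume that $t_0$ is an endpoint; let $t_1$ be the
other one. Denote by $w$ the function inside the bracket in
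\eqref{linest}, and by $N$ the right-hand side.

The number $B=\max_ia_i(k)^{1/2}\|w\|_{L^{\infty,2}_i}$ is finite by
\eqref{sob}. Lemma \ref{flux} and H\"older's inequality give
\begin{align*}
B^2\lesssim\|\phi\|_2^2+\|w\|_{L^{\infty,2}_j}\|f\|_{L^{1,2}_j}
\lesssim N^2+BN ,
\end{align*}
so $B\lesssim N$.

For the maximal norms, let $g$ be bounded and compactly supported with
$\|g\|_{L^{m',1}_i}\le1$, and put
$v(t)=\Box_k\int_{t_1}^tS(t-\tau)g(\tau)\,d\tau$. We apply Lemma
\ref{flux} and then Lemma \ref{kernel}, both with base point $t_1$, and
obtain
\begin{align}
\max_{0\le l\le n}a_l(k)\|v\|^2_{L^{\infty,2}_l}
\lesssim\|v\|_{L^{m,\infty}_i}\|\Box_kg\|_{L^{m',1}_i}
\lesssim\jk^{2/m}. \label{dual}
\end{align}
By Fubini's theorem,
\begin{align*}
\int_{t_0}^{t_1}(w,g)\,dt=-(\phi,v(t_0))-\int_{t_0}^{t_1}(f,v)\,dt .
\end{align*}
The cases $l=0$ and $l=j$ of \eqref{dual} bound the right-hand side by
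$C\jk^{1/m}N$. Hence $\|w\|_{L^{m,\infty}_i}\lesssim\jk^{1/m}N$, and
\eqref{linest} is proved.

Finally, \eqref{linest} on an interval $[T,T']$ with base point $T$ gives
\begin{align*}
\Big\|\int_T^{T'}S(-\tau)\Box_kf(\tau)\,d\tau\Big\|_2\lesssim
\|\mathbf{1}_{[T,T']}(t)f\|_{L^{1,2}_j}.
\end{align*}
By dominated convergence, this tends to zero when $T$ and $T'$ both tend
to $+\infty$ or both tend to $-\infty$. $\hfill\Box$

\section{Nonlinear estimates}\label{nonlinear}

We iterate in a slight variant of $X^s$. Define
\begin{align*}
e_k(v)&=\jk^{s-1}\|\Box_kv\|_{L^{\infty,2}_0}
+\sum_{j=1}^na_j(k)^{s-1/2}\|\Box_kv\|_{L^{\infty,2}_j}\\
&\qquad+\jk^{s-1-1/m}\sum_{j=0}^n\|\Box_kv\|_{L^{m,\infty}_j},\\
\|v\|_{E(I)}&=\sum_{k\in\Z^n}e_k(v),\qquad
\|u\|_{Z(I)}=\sum_{|\alpha|\le1}\|\partial_x^\alpha u\|_{E(I)} .
\end{align*}
Since $\eta$ is even, $\|\bar v\|_{E(I)}=\|v\|_{E(I)}$. By $s\ge1+1/m$ and
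\eqref{sob}, for $0\le j\le n$,
\begin{align}
a_j(k)^{s-1/2}\|\Box_kv\|_{L^{\infty,2}_j}+\|\Box_kv\|_{L^{m,\infty}_j}
+\|\Box_kv\|_{L^\infty_{t,x}}\lesssim e_k(v). \label{ek}
\end{align}
By Plancherel's identity, \eqref{der} and $a_j(k)\le\jk$,
\begin{align}
\jk^s\|\Box_ku\|_{L^\infty_tL^2_x}\lesssim
\sum_{|\alpha|\le1}e_k(\partial_x^\alpha u)\lesssim\jk^s[\Box_ku]_k .
\label{zk}
\end{align}
In particular $\sup_{t\in I}\|u(t)\|_{M^s_{2,1}}\lesssim\|u\|_{Z(I)}$. The
functions $u\in C(I,M^s_{2,1})$ with $\|u\|_{Z(I)}<\infty$ form a Banach
space, which we call $Z(I)$.

\begin{lem}\label{compare}
We have $\|u\|_{X^s}\lesssim\|u\|_{Z(\R)}$. Conversely, if
$\|u\|_{X^s}<\infty$, then $\|u\|_{Z(I)}<\infty$ for every compact $I$.
\end{lem}
{\bf Proof.} For the first claim, only the $L^{m+2}_{t,x}$ norm needs
attention. Choose $j$ with $a_j(k)\sim\jk$. Then
\begin{align*}
\|\Box_kv\|_{L^{m+2}_{t,x}}^{m+2}\le\|\Box_kv\|^2_{L^{\infty,2}_j}
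\|\Box_kv\|^m_{L^{m,\infty}_j}\lesssim
\big(\jk^{1-s}e_k(v)\big)^{m+2}.
\end{align*}
The norms in $e_k$ that do not occur in \eqref{X} are $L^{m,\infty}_0$,
and $L^{\infty,2}_j$ with $|k_j|\le4$. Their weights are $O(\jk^{s-1})$,
and on a compact interval \eqref{sob} bounds them by the
$L^\infty_tL^2_x$ norm. $\hfill\Box$

\begin{rem}\rm
Lemma \ref{compare} remains true if $X^s$ is defined with operators
$\Box_k'$ coming from any other uniformly smooth partition of unity
subordinate to the cubes $R_k$. One writes
$\Box_k'=\sum_{|l-k|_\infty\le1}\Box'_k\Box_l$, and likewise with the two
families exchanged. Thus the choice of the cutoffs does not affect Theorem
\ref{main}.
\end{rem}

\begin{prop}\label{multi}
Let $d\ge m+1$, and let $v_1,\dots,v_d\in C(I,L^2)$ have finite $E(I)$
norms. Then $\A(v_1\cdots v_d)\in Z(I)$ and
\begin{align}
\|\A(v_1\cdots v_d)\|_{Z(I)}\le C^d\prod_{i=1}^d\|v_i\|_{E(I)}.
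\label{multiest}
\end{align}
If $I=\R$, then $S(-t)\A(v_1\cdots v_d)(t)$ converges in $M^s_{2,1}$ as
$t\to\pm\infty$.
\end{prop}
{\bf Proof.} The product $v_1\cdots v_d$ is the sum of the terms
\begin{align*}
f=\Box_{k^{(1)}}v_1\cdots\Box_{k^{(d)}}v_d,\qquad
k^{(1)},\dots,k^{(d)}\in\Z^n,
\end{align*}
and by \eqref{ek} this series converges absolutely in $L^\infty_tL^2_x$.
Fix one term $f$. We have $\Box_kf=0$ unless
$|k-k^{(1)}-\dots-k^{(d)}|_\infty\le d+1$, which leaves $(2d+3)^n$ values
of $k$. For each of them there are a direction $j\in\{0,\dots,n\}$ and an
index $\nu\in\{1,\dots,d\}$ such that
\begin{align}
a_j(k)\gtrsim\jk/d,\qquad a_j(k^{(\nu)})\gtrsim\jk/d. \label{direction}
\end{align}
Indeed, if $|k|_\infty\le4d$, take $j=0$ and any $\nu$. Otherwise take $j$
with $|k_j|=|k|_\infty$, and $\nu$ with $|k_j^{(\nu)}|$ largest. Then
\begin{align*}
|k_j^{(\nu)}|-1\ge\frac{|k_j|-d-1}{d}-1\ge\frac{|k_j|}{4d}.
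\end{align*}

Now place the factor with index $\nu$ in $L^{\infty,2}_j$, any $m$ other
factors in $L^{m,\infty}_j$, and the remaining ones in $L^\infty_{t,x}$.
H\"older's inequality and \eqref{ek} give
\begin{align*}
\|f\|_{L^{1,2}_j}\le C^d\,a_j(k^{(\nu)})^{1/2-s}
\prod_{i=1}^de_{k^{(i)}}(v_i).
\end{align*}
By Proposition \ref{lin} and \eqref{direction},
\begin{align*}
\jk^s[\Box_k\A f]_k\lesssim\jk^sa_j(k)^{-1/2}\|f\|_{L^{1,2}_j}
\lesssim d^sC^d\prod_{i=1}^de_{k^{(i)}}(v_i).
\end{align*}
We sum over the $(2d+3)^n$ values of $k$ and then over
$k^{(1)},\dots,k^{(d)}$. In view of \eqref{zk}, this proves
\eqref{multiest} with a larger $C$.

The same bound shows that the series of all the functions
$S(-t)\Box_k\A f(t)$ converges in $M^s_{2,1}$ uniformly in $t$. Each of
these functions is continuous, and when $I=\R$ it has limits at
$\pm\infty$ by Proposition \ref{lin}. The sum inherits both properties.
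$\hfill\Box$

\section{Proof of Theorem \ref{main}}\label{proof}

Write $F(u)$ for $F(u,\bar u,\nabla u,\nabla\bar u)$. Each argument of $F$
has $E(I)$ norm at most $\|u\|_{Z(I)}$, and \eqref{F} has at most
$(2n+2)^d$ monomials of degree $d$. We telescope the difference of two
monomials and apply Proposition \ref{multi}. It follows that there is
$\rho_0>0$, independent of $I$, such that
\begin{align}
\|\A(F(u)-F(v))\|_{Z(I)}\le\sum_{d\ge m+1}C^d\rho^{d-1}\|u-v\|_{Z(I)}
\lesssim\rho^m\|u-v\|_{Z(I)} \label{lip}
\end{align}
whenever $\|u\|_{Z(I)},\|v\|_{Z(I)}\le\rho\le\rho_0$. Also, by \eqref{zk}
and Proposition \ref{lin},
\begin{align}
\|S(t)u_0\|_{Z(\R)}\le C_0\|u_0\|_{M^s_{2,1}}. \label{free}
\end{align}

\medskip\noindent
{\it Step 1. Existence.} Let $I=\R$ and $t_0=0$. For small $\delta$,
\eqref{lip} and \eqref{free} show that
\begin{align*}
u\mapsto S(t)u_0-\ii\A F(u)
\end{align*}
maps the ball $\|u\|_{Z(\R)}\le2C_0\delta$ into itself with Lipschitz
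constant at most $1/2$. Its fixed point $u\in C(\R,M^s_{2,1})$ solves
\eqref{DNLS}. Two such fixed points satisfy
\begin{align}
\|u-\tilde u\|_{Z(\R)}\le2C_0\|u_0-\tilde u_0\|_{M^s_{2,1}}. \label{dep}
\end{align}
Taking $\tilde u_0=0$ and using Lemma \ref{compare}, we get
$\|u\|_{X^s}\lesssim\|u_0\|_{M^s_{2,1}}$.

\medskip\noindent
{\it Step 2. Uniqueness.} Let $v\in C(\R,M^s_{2,1})\cap X^s$ be a solution
with $v(0)=u_0$; its norm is not assumed to be small. The set
$\{t:u(t)=v(t)\}$ is closed and contains $0$, so it suffices to show that
it is open. Let $t_0$ belong to it, and put $\phi=u(t_0)$ and
$I=[t_0-\epsilon,t_0+\epsilon]$. Since
$\|\phi\|_{M^s_{2,1}}\lesssim\delta$ and $v$ is continuous, for small
$\epsilon$ we have $F(v)\in C(I,L^2)$ and $v=S(t-t_0)\phi-\ii\A F(v)$ on
$I$. By \eqref{zk} and Proposition \ref{lin} with $j=0$, on this interval
\begin{align*}
\sum_{|\alpha|\le1}e_k(\partial_x^\alpha v)\lesssim
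\jk^s\big(\|\hat\phi\|_{L^2(R_k)}+\|F(v)\|_{L^1(I,L^2)}\big).
\end{align*}
For fixed $k$, the last term tends to zero as $\epsilon\to0$. The
left-hand side decreases as $I$ shrinks, and it is summable in $k$ by
Lemma \ref{compare}. So dominated convergence gives
\begin{align*}
\lim_{\epsilon\to0}\|v\|_{Z(I)}\lesssim\|\phi\|_{M^s_{2,1}}\lesssim\delta.
\end{align*}
For small $\epsilon$, \eqref{lip} now yields
$\|u-v\|_{Z(I)}\le C\delta^m\|u-v\|_{Z(I)}$. If $\delta$ is small, then
$u=v$ on $I$. This proves (1).

\medskip\noindent
{\it Step 3. Scattering.} Let again $I=\R$ and $t_0=0$. By Proposition
\ref{multi}, the expansion of $S(-t)\A F(u)$ into monomials converges in
$M^s_{2,1}$ uniformly in $t$, and each term has limits at $\pm\infty$.
Hence $u_\pm$ exist, and
\begin{align*}
u_\pm=u_0+\Phi_\pm(u_0),\qquad
\Phi_\pm(u_0):=-\ii\lim_{t\to\pm\infty}S(-t)\A F(u)(t).
\end{align*}
We have $\Phi_\pm(0)=0$. By \eqref{lip} and \eqref{dep}, the maps
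$\Phi_\pm$ have Lipschitz constant $C\delta^m\le1/2$ on the ball
$\|u_0\|_{M^s_{2,1}}\le\delta$. If $\|u_-\|_{M^s_{2,1}}\le\delta/2$, then
$u_0\mapsto u_--\Phi_-(u_0)$ is a contraction of this ball. Its unique
fixed point $u_0$ is a Lipschitz function of $u_-$, and so is
$u_+=u_0+\Phi_+(u_0)$. This proves (2). $\hfill\Box$

\begin{thebibliography}{99}
\small

\bibitem{B} I. Bejenaru, A new resolution space for nonlinear
Schr\"odinger equations and applications, arXiv:2606.13927.

\bibitem{BIKT} I. Bejenaru, A. D. Ionescu, C. E. Kenig and D. Tataru,
Global Schr\"odinger maps in dimensions $d\ge2$: small data in the
critical Sobolev spaces, Ann. of Math. 173 (2011), 1443--1506.

\bibitem{BP} A. Benedek and R. Panzone, The spaces $L^p$, with mixed norm,
Duke Math. J. 28 (1961), 301--324.

\bibitem{Bo} R. P. Boas, Entire Functions, Academic Press, 1954.

\bibitem{C} T. Cazenave, Semilinear Schr\"odinger Equations, Courant
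Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to
filtrations, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{IPT} M. Ifrim, B. Pineau and D. Tataru, Global solutions for
cubic quasilinear ultrahyperbolic Schr\"odinger flows, arXiv:2504.06230.

\bibitem{IT} M. Ifrim and D. Tataru, Global solutions for 1D cubic
defocusing dispersive equations: Part I, arXiv:2205.12212.

\bibitem{IK} A. D. Ionescu and C. E. Kenig, Low-regularity Schr\"odinger
maps, II: global well-posedness in dimensions $d\ge3$, Comm. Math. Phys.
271 (2007), 523--559.

\bibitem{Ka} T. Kato, On the Cauchy problem for the (generalized)
Korteweg--de Vries equation, Adv. Math. Suppl. Stud. 8 (1983), 93--128.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Small solutions to
nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 10 (1993), 255--288.

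\bibitem{LP} F. Linares and G. Ponce, On the Davey--Stewartson systems,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 523--548.

\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and
applications, arXiv:0712.4076.

\bibitem{T} T. Tao, A physical space proof of the bilinear Strichartz and
local smoothing estimates for the Schr\"odinger equation, unpublished
note.

\bibitem{W} B. Wang, Sharp global well-posedness for non-elliptic
derivative Schr\"odinger equations with small rough data,
arXiv:1012.0370.

\bibitem{WHH} B. Wang, L. Han and C. Huang, Global well-posedness and
scattering for the derivative nonlinear Schr\"odinger equation with small
rough data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009),
2253--2281. Statement numbers refer to arXiv:0808.3098.

\bibitem{WW} B. Wang and Y. Wang, Global well-posedness and scattering for
derivative Schr\"odinger equation, arXiv:0909.3611.

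\end{thebibliography}

\end{document}
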